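# A short proof of the Daudé–Nicoleau local uniqueness theorem for fixed-energy phase shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daudé and Nicoleau proved that two radial potentials, each the sum of a compactly supported and an analytic term, agree for $r>a$ if and only if their fixed-energy phase shifts approach each other at an explicit rate. We derive this, and their global theorem for analytic potentials, from one elementary WKB estimate along a complex path and the Phragmén–Lindelöf principle. The proof uses no special functions, and it lowers the required decay exponent from $\rho>3/2$ to $\rho>1$.

## 1. Introduction

Fix the dimension $n\ge2$ and put $\nu_l=l+\frac{n-2}2$. At energy $1$, the Schrödinger equation with a real radial potential $q$ separates into the equations

$$u''=\Big(\frac{\nu^2-\frac14}{r^2}+q(r)-1\Big)u,\qquad r>0,\tag{1}$$

with $\nu=\nu_l$. The solution that behaves like $r^{\nu_l+1/2}$ at $0$ equals $c_l\sin\big(r-(\nu_l-\frac12)\frac\pi2+\delta_l\big)+o(1)$ at infinity, with $c_l>0$. This defines the *phase shifts* $\delta_l$, normalized as usual so that $\delta_l\to0$. Only large $l$ will matter.

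Call a real potential $q=q_1+q_2$ *admissible* if

- $q_1$ vanishes on some interval $(b,\infty)$, and $\int_0^b r|q_1(r)|\,dr<\infty$;
- $q_2$ is holomorphic in $\operatorname{Re}r>0$, and $|q_2(r)|\le C(1+|r|)^{-\rho}$ there for some $\rho>1$.

Quantities belonging to a second potential $\tilde q$ carry a tilde.

**Theorem 1.** *Let $q$ and $\tilde q$ be admissible.*

**A.** *If $\delta_l-\tilde\delta_l=O(e^{-cl})$ for every $c>0$, then $q_2=\tilde q_2$.*

**B.** *For each $a>0$ the following are equivalent:*

(i) $q=\tilde q$ *almost everywhere on* $(a,\infty)$;

(ii) $\delta_l-\tilde\delta_l=o\big(l^{3-n}(\frac{ae}{2l})^{2l}\big)$;

(iii) $\limsup_{l\to\infty}\frac{2l}{e}\,|\delta_l-\tilde\delta_l|^{1/(2l)}\le a$.

### Previous results

Fixed-energy uniqueness was proved for superpositions of Yukawa potentials by Martin and Targonski [MT], and for compactly supported radial potentials by Loeffel [Lo] and Ramm [Ra]. For compactly supported potentials and $n=3$, part B is essentially due to Horváth [Ho]. The quantity in (iii), with $\tilde q=0$, appears in [RAI].

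The best known result of this type is that of Daudé and Nicoleau [DN]. Their Theorem 1.2 is part A with $q_1=\tilde q_1=0$, and their main Theorem 1.4 is the equivalence (i) ⇔ (ii). They assume in addition that $\rho>3/2$, that $q_2$ is analytic in the closed half-plane, and that $q_1$ is piecewise continuous with $\int_0^1r^{1-2\epsilon}|q_1|\,dr<\infty$ for some $\epsilon>0$. I know of no other proof of their theorems.

### What is new

The main contribution is the proof. In [DN], equation (1) is compared with Bessel's equation on the real $r$-axis, which contains the turning point $r=\nu$. That proof needs:

- uniform Bessel estimates, derived from the integral formulas of Nicholson, Buchholz and Weber–Schafheitlin (their Appendix);
- estimates for several Green kernels, and the order of growth of the Jost solutions (§§3–5);
- a polynomial bound for the complex phase shift, via Herglotz functions (§6);
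- the confinement of the Regge poles to a strip (§7.3);
- a Hardy-space uniqueness theorem and Cartwright's theorem (§§8–9).

We go around the turning point in the complex $r$-plane, where the comparison functions are elementary. A single contraction estimate (Lemma 2) then replaces the first four items, and a few lines of Phragmén–Lindelöf replace the fifth. The weaker hypotheses and condition (iii) come at no extra cost.

Sections 2–5 contain the complete proof. Section 6, which is not needed for it, extends part B to potentials analytic in an arbitrarily thin sector, a case left open in [DN].

### Borrowed ideas

From [DN] we keep the identity (4), the reduction from $q$ to $q_2$, and the function $F$ in Lemma 4. The last adapts Bennewitz's proof [Be] of Simon's local Borg–Marchenko theorem. Complex rotation and WKB approximation are classical in the Regge theory of Yukawa potentials [BLR], and we control the WKB error in the manner of Olver [Ol, Ch. 6]. Lemma 3 is a classical interpolation argument; compare [Bo, Ch. 10].

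## 2. Standard facts

**Solutions.** Let $\operatorname{Re}\nu>0$ and $V=q+(\nu^2-\frac14)r^{-2}$. The regular solution $\varphi=r^{\nu+1/2}m$ and the Jost solutions $f^\pm=e^{\pm ir}m^\pm$ of (1) are obtained by iterating the Volterra equations

$$m(r)=1+\frac1{2\nu}\int_0^r\big(1-(t/r)^{2\nu}\big)\,t\,(q(t)-1)\,m(t)\,dt,\tag{2}$$

$$m^\pm(r)=1+\int_0^\infty e^{\pm it}\sin t\;V(r+t)\,m^\pm(r+t)\,dt.\tag{3}$$

Thus $\varphi\sim r^{\nu+1/2}$ at $0$ and $f^\pm\sim e^{\pm ir}$ at $\infty$, and these relations may be differentiated. By reduction of order, a solution independent of $\varphi$ behaves at $0$ like a nonzero multiple of $r^{1/2-\nu}$. As functions of $\nu$, $\varphi$ is holomorphic in $\operatorname{Re}\nu>0$, while $f^\pm$ are entire and even, with $f^-(r,\nu)=\overline{f^+(r,\bar\nu)}$ for $r>0$. Write

$$\varphi=\alpha(\nu)f^++\beta(\nu)f^-.$$

Then $\alpha$ and $\beta$ are holomorphic in $\operatorname{Re}\nu>0$, and $\alpha(\nu)=\overline{\beta(\bar\nu)}$.

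The integral in (3) runs over a horizontal half-line, so the same iteration converges for complex $r$ with $\operatorname{Re}r>b$. Hence $f^\pm$ and $\varphi$ are holomorphic there, and $f^\pm\sim e^{\pm ir}$ as $|r|\to\infty$ in this half-plane. If $q_1=0$ we may take $b=0$. In that case (2), integrated along the segment $[0,r]$, shows that $\varphi\sim r^{\nu+1/2}$ as $r\to0$ in $\operatorname{Re}r>0$.

**Two potentials.** Put $D=\alpha\tilde\beta-\tilde\alpha\beta$, so that $|D(\bar\nu)|=|D(\nu)|$. The Wronskian $\varphi\tilde\varphi'-\varphi'\tilde\varphi$ tends to $0$ at $0$ and to $-2iD$ at $\infty$, and its derivative is $(\tilde q-q)\varphi\tilde\varphi$. Hence

$$2iD(\nu)=\int_0^\infty(q-\tilde q)\,\varphi\tilde\varphi\,dr.\tag{4}$$

Set $\omega=e^{i\pi(\nu+1/2)/2}$. At $\nu=\nu_l$, the definition of $\delta_l$ gives

$$\beta=|\beta|\,\omega\,e^{-i\delta_l},\qquad D=2i\,|\beta\tilde\beta|\sin(\delta_l-\tilde\delta_l).\tag{5}$$

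**Phragmén–Lindelöf principle (PL)** [Bo, §1.4]. Let $g$ be holomorphic in a domain $U$, continuous on $\overline U$, and bounded by $M$ on $\partial U$. Then $|g|\le M$ in $U$ in each of the following cases:

- $U$ lies in a sector of opening less than $\pi$, and $g(z)=O(e^{C|z|})$;
- $U$ is a half-plane, and $g$ is bounded.

## 3. The WKB estimate

We may assume that $1<\rho<2$, with the same $\rho$ for both potentials. All powers and logarithms are principal. Put $\kappa=(\rho-1)/6$ and

$$\Lambda(\nu)=\nu^{1/2}(2\nu/e)^\nu,\qquad Q=\{\operatorname{Re}\nu>0,\ \operatorname{Im}\nu\le0\},\qquad\Omega=\{\nu\ne0:\operatorname{Re}\nu\ge|\nu|^{1-\kappa}\}.$$

**Lemma 2.** *Let $q$ be admissible.*

(a) *Fix $R>b$. As $\nu\to\infty$ in $Q$, uniformly for $0<r\le R$,*

$$\beta\sim\omega\Lambda,\qquad\varphi\sim r^{\nu+1/2},\qquad\frac{f^+}{\beta}\sim\frac{r^{1/2-\nu}}{i\nu}.$$

(b) *If $q_1=0$, then $\beta\sim\omega\Lambda$ also as $\nu\to\infty$ in $\Omega$.*

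*Proof.* Throughout, $|\nu|$ is large.

*The path.* We solve (1) along a path $\Gamma$ from $0$ to $\infty$.

In case (a), $\Gamma$ is the segment $(0,R]$ followed by the ray $R+e^{i\theta}[0,\infty)$, with $\theta=\pi/4$. It stays within distance $R$ of the ray $e^{i\theta}[0,\infty)$, which makes an angle at least $\theta$ with $\pm\nu$.

In case (b), $\Gamma=e^{i\theta}(0,\infty)$ with $\theta=\frac\pi2-\frac12|\nu|^{-\kappa}$. Since $|\arg\nu|\le\frac\pi2-|\nu|^{-\kappa}$ in $\Omega$, this ray makes an angle at least $\frac12|\nu|^{-\kappa}$ with $\pm\nu$.

So in both cases there is a constant $c>0$ with

$$|r\pm\nu|\ge c\,|\nu|^{-\kappa}(|r|+|\nu|)\qquad(r\in\Gamma).\tag{6}$$

Moreover, $z=r/\nu$ lies in the open upper half-plane or in $(0,1)$.

*The comparison functions.* Put

$$s=\sqrt{1-z^2},\qquad\xi=\nu\big(s+\log z-\log(1+s)\big),\qquad u_\pm=z^{1/2}s^{-1/2}e^{\pm\xi}.$$

Then $k:=d\xi/dr=s/z$ satisfies $k^2=\nu^2/r^2-1$, and $u_\pm=k^{-1/2}e^{\pm\xi}$. Differentiating twice gives

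$$\frac{u_\pm''}{u_\pm}=k^2+k^{1/2}(k^{-1/2})''=\frac{\nu^2-\frac14}{r^2}+q_*-1,\qquad q_*=\frac{4\nu^2+r^2}{4(\nu^2-r^2)^2}.$$

So $u_\pm$ solve (1) with $q_*$ in place of $q$, and $u_+'u_--u_+u_-'=2$.

For small $z$ we have $s=1+O(z^2)$. Hence, for bounded $r$,

$$u_+=\Lambda^{-1}r^{\nu+1/2}\big(1+O(r^2/\nu)\big),\qquad u_-=\Lambda\nu^{-1}r^{1/2-\nu}\big(1+O(r^2/\nu)\big).\tag{7}$$

As $r\to\infty$ on $\Gamma$ with $\nu$ fixed, we have $s=-iz+o(1)$ and $\xi=-ir+i\pi\nu/2+o(1)$. Hence

$$u_+\sim\omega e^{-ir},\qquad u_-\sim i\omega^{-1}e^{ir}.\tag{8}$$

*$\operatorname{Re}\xi$ is nondecreasing along $\Gamma$.* We have $d\xi=\nu s\,dr/r$. Since $s^2=1+(-iz)^2$ and $|\arg(-iz)|\le\pi/2$, the argument of $s$ lies between $0$ and $\arg(-iz)$. So $\arg(\nu s)$ lies between $\arg\nu$ and $\arg r-\pi/2$. In case (a) both of these are in $[-\pi/2,0]$, and $0\le\arg(dr/r)\le\theta$. In case (b) both are in $[-\pi/2,\pi/2]$, and $dr/r>0$. In either case $\operatorname{Re}d\xi\ge0$.

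*The error.* By (6),

$$\eta:=\int_\Gamma\frac{|q-q_*|}{|k|}\,|dr|\le C|\nu|^{5\kappa}\int_\Gamma\frac{|r|}{|r|+|\nu|}\Big(|q|+\frac1{(|r|+|\nu|)^2}\Big)|dr|\le C|\nu|^{5\kappa+1-\rho}=C|\nu|^{-\kappa}.$$

Indeed, $q_2$ contributes at most $C\int_0^\infty t^{1-\rho}(t+|\nu|)^{-1}dt=O(|\nu|^{1-\rho})$ to the second integral, and the other terms contribute $O(1/|\nu|)$.

By variation of constants, $u_\pm h_\pm$ solve (1) along $\Gamma$ if

$$h_+(r)=1+\int_0^r\frac{1-e^{2\xi(t)-2\xi(r)}}{2k(t)}\,(q-q_*)(t)\,h_+(t)\,dt,$$

$$h_-(r)=1+\int_r^\infty\frac{1-e^{2\xi(r)-2\xi(t)}}{2k(t)}\,(q-q_*)(t)\,h_-(t)\,dt,$$

where the integrals are taken along $\Gamma$. The exponentials have modulus at most $1$, so both integral operators have norm at most $\eta$ on bounded continuous functions. For $\eta\le1/2$ we therefore get solutions with

$$|h_\pm-1|\le2\eta\ \text{ on }\Gamma,\qquad h_+(0)=1,\qquad h_-(\infty)=1.$$

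*Conclusion.* The behaviour (7) at $0$ shows that $\varphi=\Lambda u_+h_+$. At the other end of $\Gamma$, $f^+$ decays and $f^-$ grows. So (8) gives $f^+=-i\omega u_-h_-$, and

$$\beta=\lim_{r\to\infty,\ r\in\Gamma}e^{ir}\varphi(r)=\omega\Lambda\,\big(1+O(\eta)\big).$$

Since $\eta\to0$, these three formulas and (7) prove the lemma. ∎

Lemma 2(a) and (5) show that $e^{i\delta_l}\to1$, which justifies the normalization $\delta_l\to0$. They also give, for large $l$,

$$|D(\nu_l)|\asymp\Lambda(\nu_l)^2\,|\delta_l-\tilde\delta_l|\asymp l^{n-1}(2l/e)^{2l}\,|\delta_l-\tilde\delta_l|,\tag{9}$$

where $\asymp$ means that each side is at most a constant times the other.

Next, insert the estimate for $\varphi$ and $\tilde\varphi$ into (4), and use $|D(\bar\nu)|=|D(\nu)|$. For large $\nu$ with $\operatorname{Re}\nu>0$ this yields

$$q=\tilde q\text{ a.e. on }(a,\infty)\quad\Longrightarrow\quad|D(\nu)|\le a^{2\operatorname{Re}\nu}\int_0^ar\,|q-\tilde q|\,dr.\tag{10}$$

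## 4. Two applications of Phragmén–Lindelöf

The first lemma passes from the points $\nu_l$ to the real axis.

**Lemma 3.** *Let $g$ be holomorphic in $\operatorname{Re}\nu>0$ and bounded at infinity in every sector $|\arg\nu|\le\gamma<\pi/2$. If $c>0$ and $\sum_{l\ge1}|g(\nu_l)|e^{cl}<\infty$, then $g(x)=O(e^{-cx})$ as $x\to+\infty$.*

*Proof.* Put $G(z)=e^{cz}g(\nu_0+z)$ and

$$H(z)=\frac{\pi G(z)}{\sin\pi z}-\sum_{l\ge1}\frac{(-1)^lG(l)}{z-l}.$$

The poles cancel, so $H$ is holomorphic on the sector $S=\{\pi|\operatorname{Im}z|\le c(\operatorname{Re}z-\frac12)\}$.

Outside the discs $|z-l|<\frac14$, the series is bounded and $|\sin\pi z|^{-1}\le Ce^{-\pi|\operatorname{Im}z|}$. Hence $H$ is bounded on $\partial S$. Also $H=O(e^{c|z|})$ in $S$, first outside the discs and then inside them by the maximum principle. By (PL), $H$ is bounded in $S$.

Multiplying by $\sin\pi x$ and using $|\sin\pi x|\le\pi|x-l|$, we see that $G(x)$ is bounded for $x\ge1$. ∎

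The second lemma passes from $D$ to the potentials.

**Lemma 4.** *Let $a>0$. Suppose that $D(\nu)=O(e^{C\operatorname{Re}\nu})$ as $\nu\to\infty$ in $Q$, and that $D(x)=O(a^{2x})$ as $x\to+\infty$. Then $q=\tilde q$ a.e. on $(a,\infty)$.*

*Proof.* Fix $r>a$ and let $F=f^+\tilde f^--f^-\tilde f^+$. This is an entire function of $\nu$, and $|F|$ is symmetric in both coordinate axes. For large $\nu\in Q$, substitute $f^-=(\varphi-\alpha f^+)/\beta$, and likewise for $\tilde f^-$. Lemma 2(a), which includes $\beta\sim\tilde\beta$, gives

$$F=\frac{\tilde\varphi f^+}{\tilde\beta}-\frac{\varphi\tilde f^+}{\beta}+D\,\frac{f^+\tilde f^+}{\beta\tilde\beta}=O\Big(\frac1{|\nu|}+\frac{|D(\nu)|}{|\nu|^2\,r^{2\operatorname{Re}\nu}}\Big).$$

By symmetry and continuity, $|F(\nu)|\le Ce^{C|\operatorname{Re}\nu|}$ in the whole plane, and $F\to0$ along the real axis. Thus $F$ is bounded on both axes, and by (PL) in each quadrant. Liouville's theorem gives $F\equiv0$.

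Now take $\nu=1$. The solutions $f^\pm$ are independent and complex conjugate, so they have no zeros on $(0,\infty)$. We have shown that $f^+/f^-=\tilde f^+/\tilde f^-$ on $(a,\infty)$. Since $(f^+/f^-)'=2i/(f^-)^2$, it follows that $f^-=\pm\tilde f^-$ there, with a constant sign. Equation (1) gives $q=\tilde q$ a.e. on $(a,\infty)$. ∎

## 5. Proof of Theorem 1

**Step 1: (i) ⇒ (ii) ⇒ (iii).** If (i) holds, then (9) and (10) give

$$\delta_l-\tilde\delta_l=O\Big(l^{1-n}\Big(\frac{ae}{2l}\Big)^{2l}\Big).$$

This implies (ii), and (ii) clearly implies (iii).

**Step 2: part A.** The function $q_2$ is real on $(b,\infty)$, hence on $(0,\infty)$, so it is itself admissible. By Step 1, replacing $q$ by $q_2$ changes $\delta_l$ by $O((K/l)^{2l})$ for some $K$, and the same holds for $\tilde q$. We may therefore assume that $q_1=\tilde q_1=0$.

By Lemma 2(b) and conjugation, $\beta,\tilde\beta\sim\omega\Lambda$ and $\alpha,\tilde\alpha\sim\omega^{-1}\Lambda$ in $\Omega$. So

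$$g=D/\Lambda^2$$

is bounded in $\Omega$. This region contains all large points of each sector $|\arg\nu|\le\gamma<\pi/2$. By (9), the hypothesis and Lemma 3, $g(x)=O(e^{-cx})$ for every $c>0$.

Let $\tau=1-\kappa/2$. For $\operatorname{Re}z\ge1$ we have

$$\operatorname{Re}(z+z^\tau)\ge\cos(\pi\tau/2)\,|z|^\tau,\qquad|z+z^\tau|\le2|z|,$$

so $z+z^\tau\in\Omega$ when $|z|$ is large. Hence $g_1(z)=g(z+z^\tau)$ is bounded on $\operatorname{Re}z\ge1$, say by $M$.

For each $c>0$, the function $e^{c(z-1)}g_1(z)$ is bounded on $[1,\infty)$, and is bounded by $M$ on the line $\operatorname{Re}z=1$. By (PL) in the two quadrants, it is bounded in the half-plane. By (PL) in the half-plane, it is bounded by $M$. Letting $c\to\infty$ gives $g_1\equiv0$, so $D\equiv0$. Lemma 4 now applies for every $a>0$, and $q=\tilde q$.

**Step 3: (iii) ⇒ (i).** Condition (iii) implies the hypothesis of part A. So $q=\tilde q$ on $(b,\infty)$ for some $b>a$. By (10), $b^{-2\nu}D(\nu)$ is bounded for large $\nu$ with $\operatorname{Re}\nu>0$.

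Let $a<a'<b$. By (9) and (iii), $\sum_l|D(\nu_l)|\,(a')^{-2l}<\infty$. Lemma 3, applied to $b^{-2\nu}D(\nu)$ with $c=2\log(b/a')$, gives $D(x)=O((a')^{2x})$. By Lemma 4, $q=\tilde q$ a.e. on $(a',\infty)$. Letting $a'\downarrow a$ completes the proof. ∎

## 6. A by-product: thin sectors

Vasy and Wang [VW] asked whether the scattering matrix at one energy determines the sum of a dilation-analytic short-range potential and an exponentially decreasing one; see [DN, §1]. The next theorem gives a positive answer among radial potentials whose second term has compact support.

**Theorem 5.** *Part B of Theorem 1 remains true if $q_2$ and $\tilde q_2$ are holomorphic and $O((1+|r|)^{-\rho})$, $\rho>1$, only in some sector $|\arg r|<\theta_0$.*

*Proof.* Fix $0<\theta<\min(\theta_0,\pi/4)$. Section 2 holds with sectors in place of half-planes in the variable $r$. The proof of Lemma 2(a) works with this $\theta$, and it also works with $R=0$ when $q_1=0$. Lemma 2(b) was used only to obtain $D\equiv0$ in Step 2. So, after the reduction made there, we may assume that $q_1=\tilde q_1=0$ and that $g=D/\Lambda^2$ satisfies $g(\nu_l)=O((K/l)^{2l})$. We must show that $g\equiv0$.

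For $\nu\in Q$, integrating $(\operatorname{Im}\bar\varphi\varphi')'=\operatorname{Im}(\nu^2)\,r^{-2}|\varphi|^2\le0$ over $(0,\infty)$ gives $|\alpha|^2-|\beta|^2\le0$. Hence $|g|\le C|\omega|^2=Ce^{\pi|\operatorname{Im}\nu|}$ for $\nu\in Q$, $|\nu|\ge1$.

We improve this bound at $\nu=-iy$, with $y>0$ large. By (2), $\varphi$, $\alpha$ and $\beta$ extend continuously to imaginary $\nu\ne0$. The construction of $f^+=-i\omega u_-h_-$ on $\Gamma=e^{i\theta}(0,\infty)$ is unchanged at $\nu=-iy$, and $|h_--1|\le\frac12$. Since $f^\pm$ are even in $\nu$, the solution $\beta(\nu)\varphi(r,-\nu)-\beta(-\nu)\varphi(r,\nu)$ is a multiple of $f^+$. Dividing it by $r^{1/2-\nu}$ and using (7), we find a constant $\lambda$ with

$$\beta(\nu)-\beta(-\nu)\,e^{2\theta y}|r|^{-2iy}=\lambda h_-(r)+o(1)\qquad(r\to0\text{ on }\Gamma).$$

The left side runs infinitely often around a circle with centre $\beta(\nu)$. This circle therefore lies in the disc $|w-\lambda|\le|\lambda|/2$, so its radius is at most $|\lambda|/2\le|\beta(\nu)|$. As $|\beta(-\nu)|=|\alpha(\nu)|$, we get $|\alpha|\le e^{-2\theta y}|\beta|$. The same holds for $\tilde q$, so $|g(-iy)|\le Ce^{(\pi-2\theta)y}$.

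Apply (PL) to $g(\nu)e^{-i(\pi-2\theta)\nu}$ in the part of the fourth quadrant where $|\nu|>1$, and use symmetry. This gives

$$|g(\nu)|\le Ce^{(\pi-2\theta)|\operatorname{Im}\nu|}\qquad(\operatorname{Re}\nu\ge\tfrac12).$$

We finish with Lindelöf's classical summation integral. For $0<w<1$, moving the contour to the right shows that

$$E(w):=\sum_{l\ge1}g(\nu_l)(-w)^{l-1}=\frac1{2i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{g(\nu_0+t)\,w^{t-1}}{\sin\pi t}\,dt.$$

The series is entire and $O(e^{C|w|^{1/2}})$. The integral is holomorphic for $|\arg w|<2\theta$, so the identity persists there, and $E(w)=O(|w|^{-1/2})$ for $|\arg w|\le\theta$. By (PL), applied to $E(-\zeta^2)$ in $|\arg\zeta|<(\pi-\theta)/2$, the function $E$ is bounded in the rest of the plane too. So $E\equiv0$ by Liouville's theorem. Uniqueness for the Fourier transform in the variable $\log w$ now gives $g=0$ on a vertical line, and hence everywhere. ∎
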